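\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\cO}{\mathcal O}
\newcommand{\cI}{\mathcal I}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cV}{\mathcal V}
\newcommand{\m}{\mathfrak m}
\newcommand{\eps}{\epsilon}
\newcommand{\inv}{^{-1}}
\newcommand{\dbar}{\bar\partial}
\newcommand{\llog}[1]{\langle\log #1\rangle}
\newcommand{\mlog}[1]{\langle-\log #1\rangle}
\newcommand{\DefP}{\mathrm{Def}_{\mathrm P}}
\newcommand{\DefPL}{\mathrm{Def}_{\mathrm{PL}}}
\newcommand{\Deflt}{\mathrm{Def}_{\mathrm{lt}}}

\newtheorem{thm}{Theorem}
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\begin{document}
\title[Log-Lagrangian deformations via closed 2-forms]
{Deformations of log-Lagrangian submanifolds\\ via closed 2-forms}
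\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ran's theorem that a transverse log-Lagrangian
submanifold of a P-normal K\"ahler Poisson manifold has unobstructed
deformations, alone or together with the ambient manifold. A deformation is
encoded by one closed $C^\infty$ logarithmic 2-form, which is corrected order
by order. We also determine exactly when the Lagrangian property survives all
deformations of the Poisson structure; this is not always the case.
\end{abstract}
\maketitle

Voisin \cite{voisin} showed that a Lagrangian submanifold of an irreducible
holomorphic symplectic manifold deforms without obstruction and remains
Lagrangian as it deforms. Ran \cite{ran}, building on \cite{ran-pseudo},
extended this to Poisson structures that degenerate along a divisor. The aim of
this paper is a simpler proof of Ran's theorem.

We use his terminology. Let $\Pi$ be a generically nondegenerate holomorphic
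Poisson structure on a complex manifold $X$ of dimension $2n$, with
\emph{Pfaffian} divisor $D=[\Pi^n]$. It is \emph{P-normal} if $D$ is reduced
with normal crossings and $\Pi$ has corank at least $4$ at the singular points
of $D$. A closed $n$-dimensional submanifold $Y$ is \emph{log-Lagrangian} if
$\{\cI_Y,\cI_Y\}\subset\cI_Y$. It is \emph{transverse} if $\Pi$ is P-normal near
$Y$ and $Y$ is transverse to every intersection of local branches of $D$ (see
also Remark \ref{transverse-rem}). We put $\bar D=D\cap Y$.

Deformations of $Y$ inside the fixed $(X,\Pi)$ are called \emph{Hilbert}
deformations, and deformations of the whole triple $(X,\Pi,Y)$ are called
\emph{Poisson} deformations. Those in which $Y$ remains log-Lagrangian are
called \emph{Lagrange} and \emph{Poisson-Lagrange} deformations, respectively.

\begin{thm*}
Let $(X,\Pi)$ be a K\"ahler Poisson manifold and $Y\subset X$ a compact
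transverse log-Lagrangian submanifold.

(i) Every Hilbert deformation of $Y$ is a Lagrange deformation, and these
deformations are unobstructed.

(ii) Suppose that $X$ is compact and P-normal. Then the Poisson-Lagrange
deformations and the Poisson deformations of $(X,\Pi,Y)$ are both unobstructed.
The two kinds have the same underlying deformations of $(X,D,Y)$, namely all
the locally trivial ones.

(iii) In the situation of (ii), every Poisson deformation is itself
Poisson-Lagrange if and only if the restriction map
\[\rho:H^0(X,\Omega^2_X\llog D)\to H^0(Y,\Omega^2_Y\llog{\bar D})\]
is zero.
\end{thm*}

Parts (i) and (ii) are the main theorem of \cite{ran}, with one necessary
change of wording. The two deformation spaces in (ii) are said there to be
identical. The argument given for this compares the underlying deformations of
$(X,D,Y)$, and in that sense the assertion is proved here. Read literally it is
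false, already for an abelian fourfold (Example \ref{torus-ex}). Part (iii) says
exactly when the literal statement holds.

The proof in \cite{ran}, the only one we know in this generality, identifies the
dg Lie algebras and Lie atoms that control the several problems and kills their
obstructions by $T^1$-lifting. It also uses a local normal form for $\Pi$ and a
splitting of the Poisson complex in the derived category. Two special cases have
other proofs by homotopy Lie methods: see Bandiera and Manetti \cite{bm} for (i)
with $D$ empty, and Matviichuk, Pym and Schedler \cite{mps} for (ii) with $Y$
empty and much more general $\Pi$.

None of this apparatus is needed below, nor is Hodge theory in families. A
Poisson-Lagrange deformation is described by a $C^\infty$ logarithmic 2-form
$\Psi$ on the fixed manifold $X$ which deforms $\Pi\inv$ and satisfies
\[d\Psi=0,\qquad \Psi|_Y=0,\qquad \Psi^{n+1}=0.\]
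The first two equations are linear. At each order the error in the third is a
$\dbar$-closed $(0,2)$-form, and it is removed by subtracting a closed form. That
$D$ deforms locally trivially is seen by evaluating one Hamiltonian vector field
at a double point. The only substantial result we quote is Deligne's theorem on
logarithmic forms, for the undeformed $X$ and $Y$; it is an input of \cite{ran}
as well.

The use of closed forms is not new. Hitchin \cite{hitchin} studied complex
Lagrangians through the equation $\Psi|_Y=0$, and Goto \cite{goto,goto-log}
deformed structures defined by closed forms, including logarithmic ones. The
equations $d\Psi=0$, $\Psi^{n+1}=0$ are those of the C-symplectic structures of
Bogomolov, D\'eev and Verbitsky \cite{bdv}, and our corrections by vector fields
are a formal Moser argument, as in \cite{sv}. The part played by closed
representatives of $(0,2)$- and $(1,1)$-classes appears in
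\cite{kaledin-v,kurnosov-v}. Closest in spirit is Verbitsky's announcement
\cite{verbitsky} of a C-symplectic proof of the theorems of Bogomolov and
Voisin, and we claim no novelty for the strategy when $D$ is empty. What is added
here is the logarithmic argument relative to $Y$, the proof of Lemma
\ref{pfaffian-lem}, and part (iii).

\section{Pr\'ecis of logarithmic forms}

In this section $D\subset X$ is any normal crossing divisor and $Y$ is a closed
submanifold, possibly empty, transverse to all intersections of its branches.

\subsection{Small extensions}
Throughout, $(R,\m)$ is a local Artinian $\C$-algebra with residue field $\C$,
$\eps\in\m$ is a nonzero element with $\eps\m=0$, and $R_1=R/(\eps)$. All
inductions are on $\dim_\C R$. A deformation functor is \emph{unobstructed} if
deformations over $R_1$ always extend to $R$; this is the smoothness of the
corresponding Kuranishi or Douady space. A map of functors $P\to Q$ is
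\emph{smooth} if $P(R)\to P(R_1)\times_{Q(R_1)}Q(R)$ is always onto. By
induction, $P(R)\to Q(R)$ is then onto.

\subsection{Forms and flows}\label{flows}
Let $\cA^{p,q}_X$ be the sheaf of $C^\infty$ $(0,q)$-forms with values in
$\Omega^p_X\llog D$. The sum $\cA_X$ of these sheaves is a differential algebra,
filtered by $F^p=\bigoplus_{r\geq p}\cA^{r,\bullet}_X$. Sections of
$\Omega^p_X\llog D$ will be called \emph{holomorphic}; a closed form of type
$(p,0)$ is holomorphic. Define $\cA_Y$ likewise using $\bar D$. By
transversality the pullback $\cA_X\to\cA_Y$, $\theta\mapsto\theta|_Y$, is onto in
each bidegree, also on global sections. Let $\cK$ be its kernel.

Let $\cV$ be the sheaf of $C^\infty$ sections of $T_X\mlog D$, and $\cV_Y$ the
subsheaf of those tangent to $Y$ along $Y$. Both are closed under brackets. For
$v\in\cV\otimes\m$, write $e^v$ for the exponential of the nilpotent operator
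$L_v=d\,i_v+i_v\,d$. It is an automorphism of the differential algebra
$\cA_X\otimes R$ and fixes all multiples of $\eps$. By the Campbell--Hausdorff
formula the $e^v$ form a sheaf of groups $G$. Those with $v\in\cV_Y\otimes\m$
form a subgroup $G_Y$, which preserves $\cK\otimes R$ and so acts on
$\cA_Y\otimes R$. Sections of either group lift from $R_1$ to $R$, by lifting
$v$. If $\theta$ is closed, the formula for $L_v$ shows that $e^v\theta-\theta$
is exact.

Call $h=e^v$ \emph{holomorphic} if $v$ is. Taking logarithms, we see that this
happens exactly when $h$ preserves $\cO_X\otimes R$, and that the holomorphic
sections of $G$ and $G_Y$ are the automorphisms of the trivial deformations of
$(X,D)$ and $(X,D,Y)$. A locally trivial deformation $(X_R,D_R,Y_R)$ is thus
given by a \v Cech cocycle of holomorphic $h_{ij}\in G_Y$. Any such cocycle
splits in $G_Y$:
\begin{equation}\label{split}
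h_{ij}=g_i\inv g_j,\qquad g_i\in G_Y.
\end{equation}
Indeed, by induction there are $g_i$ with $g_ih_{ij}g_j\inv=e^{\eps v_{ij}}$.
The $v_{ij}$ form an additive cocycle in $\cV_Y$, so a partition of unity gives
$v_{ij}=v_j-v_i$, and we replace $g_i$ by $e^{\eps v_i}g_i$.

A relative logarithmic form on $X_R$ is a collection of holomorphic forms
$\sigma_i$ with $\sigma_i=h_{ij}\sigma_j$. Setting $\Psi=g_i\sigma_i$, we see
that \emph{it is the same as a global section $\Psi$ of $\cA_X\otimes R$ such
that every $g_i\inv\Psi$ is holomorphic}. It is closed if and only if $\Psi$ is,
and it vanishes on $Y_R$ if and only if $\Psi|_Y=0$.

\subsection{Strictness}
We quote the following from Deligne \cite[3.2.5, 3.2.13, 2.3.5]{deligne}. His
proof needs only that the normalized strata of the divisor be compact K\"ahler;
for the non-algebraic setting see also \cite{fujiki,lrw}.

\emph{For a normal crossing divisor $E$ in a compact K\"ahler manifold $M$, the
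spectral sequence
$H^q(M,\Omega^p_M\llog E)\Rightarrow H^{p+q}(M\setminus E,\C)$
degenerates at its first page. The resulting filtration $F$ is the Hodge
filtration of a mixed Hodge structure, functorial in $(M,E)$. In particular
pullback maps are strict: a pulled-back class which lies in $F^p$ is the
pullback of a class in $F^p$.}

\begin{lem}\label{strict-lem}
Let $C$ be the complex $\Gamma(\cA_Y)$ with $Y$ compact K\"ahler, or one of
$\Gamma(\cA_X)$, $\Gamma(\cK)$ with $X$ compact K\"ahler. If $\theta\in C^k$ and
$d\theta\in F^p$, then $d\theta=d\theta'$ for some $\theta'\in F^pC^k$.
\end{lem}
\begin{proof}
For the first two complexes this is a restatement of degeneration
\cite[1.3.2]{deligne}. Let $\theta\in\Gamma(\cK)$ and write $d\theta=d\alpha$
with $\alpha\in F^p\Gamma(\cA_X)$. The closed form $\alpha-\theta$ restricts to
$\alpha|_Y\in F^p$. By strictness there is a closed
$\alpha'\in F^p\Gamma(\cA_X)$ with $(\alpha-\alpha')|_Y$ exact. By the case of
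$Y$, we have $(\alpha-\alpha')|_Y=d\eta|_Y$ for some $\eta\in F^p\Gamma(\cA_X)$.
Take $\theta'=\alpha-\alpha'-d\eta$.
\end{proof}

\section{The 2-form of a deformation}

Now let $(X,\Pi)$ be P-normal, and let $Y$ be a transverse log-Lagrangian
submanifold or empty. Nothing in this section requires compactness or a K\"ahler
metric.

\subsection{The Pfaffian divisor}
The following fact is due to Ran \cite{ran-pseudo}. We prove it directly.

\begin{lem}\label{pfaffian-lem}
Let $(X_R,\Pi_R)$ be a Poisson deformation of $(X,\Pi)$ and let
$D_R=[\Pi_R^n]$. Then $(X_R,D_R)$ is locally trivial, and $\Pi_R$ is a
nondegenerate section of $\bigwedge^2T_{X_R/R}\mlog{D_R}$.
\end{lem}
\begin{proof}
We work locally, so $X_R$ is trivial and $D$ has equation $x=x_1\cdots x_k$.
Hamiltonian vector fields preserve $\Pi_R$, hence the ideal of $D_R$. If that
ideal is $(x)$, they preserve each $(x_i)$, $i\leq k$. Then $\{x_i,x_j\}$ is
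divisible by $x_i$ for $i\leq k$, and by $x_ix_j$ if also $j\leq k$. So $\Pi_R$
is a logarithmic bivector, and it is nondegenerate because $\Pi_R^n$ is a unit
times $x\,\partial_1\wedge\dots\wedge\partial_{2n}$. Thus the first assertion
implies the second, and both hold for $R=\C$.

By induction we may assume that $D_R$ has equation $f=x+\eps a$ with
$a\in\cO_X$. Let $p$ be a point on exactly two branches of $D$, say $x_1=x_2=0$.
Contraction with $\Pi$ at $p$ factors as
\[T^*_pX\longrightarrow\Omega^1_X\llog D|_p\xrightarrow{\ \sim\ }
T_X\mlog D|_p\longrightarrow T_pX.\]
The outer maps have 2-dimensional kernels, while by P-normality the kernel of
the composite has dimension at least $4$. Hence the kernel of the last map,
which contains $x_1\partial_1$, lies in the image of $T_p^*X$. So $\Pi_R$ has a
Hamiltonian field $\xi$ whose reduction $\xi_0$ modulo $\m$ satisfies
\[\xi_0(p)=0\ \text{ in }T_pX,\qquad (\xi_0x/x)(p)=1.\]
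Write $\xi f=uf$, so that $u\equiv\xi_0x/x$ modulo $\m$, and evaluate at $p$.
Since $x$ and $dx$ vanish at $p$, the left side is $\eps(\xi_0a)(p)=0$ and the
right side is $\eps a(p)$. Therefore $a(p)=0$.

Such points $p$ are dense in the singular locus of $D$, whose ideal is generated
by the $x/x_i$. So $a=\sum_{i\leq k} a_ix/x_i$ and
$f=\prod_{i\leq k}(x_i+\eps a_i)$, which proves local triviality.
\end{proof}

Near a point of $Y$ there are coordinates in which
\begin{equation}\label{coords}
D=\{x_1\cdots x_k=0\},\qquad Y=\{x_{n+1}=\dots=x_{2n}=0\},\qquad k\leq n.
\end{equation}
A flat deformation $Y_R\subset X_R$ is cut out by lifts of
$x_{n+1},\dots,x_{2n}$. Taking these as new coordinates shows that the triple
$(X_R,D_R,Y_R)$ is locally trivial too.

A nondegenerate logarithmic bivector is Poisson if and only if its inverse
2-form is closed, as may be checked off $D$. The subbundle
$T_{Y_R/R}\mlog{\bar D_R}$ has half rank, and its annihilator is the conormal
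bundle of $Y_R$. So $Y_R$ is log-Lagrangian if and only if the inverse form
vanishes on $Y_R$. Writing $\Phi=\Pi\inv$, we conclude:

\emph{A Poisson deformation of $(X,\Pi,Y)$ is the same as a locally trivial
deformation of $(X,D,Y)$ together with a closed relative logarithmic 2-form
$\Phi_R$ extending $\Phi$. It is Poisson-Lagrange if and only if
$\Phi_R|_{Y_R}=0$.}

For the same reason, $v\mapsto i_v\Phi$ gives isomorphisms
\begin{equation}\label{duality}
\cV\simeq\cA_X^{1,0},\qquad \cV_Y\simeq\cK^{1,0},\qquad
N_{Y/X}\simeq\Omega^1_Y\llog{\bar D}.
\end{equation}

\begin{rem}\label{transverse-rem}
Our definition of transversality is that of \cite[\S3.1]{ran}. The introduction
of \cite{ran} asks instead that the scheme $\bar D$ be a normal crossing divisor
in $Y$. For log-Lagrangian $Y$ the two conditions agree. Indeed, if the second
held without the first, there would be a point $y\in Y$ near which $D=\{x=0\}$
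is smooth and $x|_Y=st$, with $s,t$ among coordinates centred at $y$. Write
$\Phi=d\log x\wedge du+\beta$ with $\beta$ pole-free and $u(y)=0$. Taking
residues in $\Phi|_Y=0$ gives $u|_Y=stw$ for some $w$, whence
$\beta|_Y=-d(st)\wedge dw$. So $T_yY$ is an $n$-dimensional $\beta$-isotropic
subspace of $\ker dx\cap\ker du$. This contradicts
$dx\wedge du\wedge\beta^{n-1}\neq0$ at $y$.
\end{rem}

\subsection{Admissible forms}\label{admissible}
A \emph{lift} of $\Phi$ is a closed form $\Psi\in\Gamma(\cA^2_X)\otimes R$
congruent to $\Phi$ modulo $\m$. A \emph{chart} for $\Psi$ is a local section
$g$ of $G_Y$ such that $g\inv\Psi$ is holomorphic. We call $\Psi$
\emph{admissible} if $\Psi|_Y=0$ and the domains of its charts cover $X$.

\begin{lem}\label{holo-lem}
Let $\sigma,\sigma'$ be local holomorphic 2-forms over $R$ congruent to $\Phi$
modulo $\m$. Any $h\in G$ with $h\sigma=\sigma'$ is holomorphic.
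\end{lem}
\begin{proof}
Both $\sigma^n$ and $(\sigma')^n$ generate $\Omega^{2n}_X\llog D\otimes R$. If
$f$ is a holomorphic function, then
$\dbar(hf)\wedge(\sigma')^n=d(hf)\wedge(\sigma')^n=h(df\wedge\sigma^n)=0$.
So $hf$ is holomorphic.
\end{proof}

By \S\ref{flows}, a Poisson-Lagrange deformation yields an admissible lift, with
the $g_i$ of \eqref{split} as charts. Conversely, let $\Psi$ be admissible with
charts $g_i$. By Lemma \ref{holo-lem} the $g_i\inv g_j$ are holomorphic, and
together with the forms $g_i\inv\Psi$ they define a Poisson-Lagrange
deformation. To extend a deformation it is therefore enough to extend its form
and its charts. The next lemma shows that the charts come for free.

\begin{lem}\label{key-lem}
Let $\Psi$ be a lift of $\Phi$ over $R$ which is admissible modulo $\eps$. Let
$g_i\in G_Y$ reduce modulo $\eps$ to charts covering $X$.

(a) We can write $g_i\inv\Psi=\sigma_i+\eps\theta_i$, with $\sigma_i$
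holomorphic, $\sigma_i|_Y=0$, and $\theta_i\in\cA_X^2$ closed. The components
$\theta_i^{0,2}$ glue to a global $\dbar$-closed form $\gamma$, and
\begin{equation}\label{error}
\Psi|_Y=\eps\,\theta_i|_Y,\qquad \Psi^{n+1}=(n+1)\,\eps\,\Phi^n\wedge\gamma.
\end{equation}
In particular $\Psi^{n+1}=0$ if and only if $\gamma=0$.

(b) If $\Psi|_Y=0$ and $\Psi^{n+1}=0$, then $\Psi$ is admissible. After refining
the cover, it has charts congruent to the $g_i$ modulo $\eps$.
\end{lem}
\begin{proof}
(a) Modulo $\eps$, the form $g_i\inv\Psi$ is holomorphic, closed and zero on
$Y$. These conditions are $\C$-linear, so its reduction extends to a form
$\sigma_i$ over $R$ with the same properties. This defines $\theta_i$, which is
closed; in particular $\dbar\theta_i^{0,2}=0$. Now
$\Psi=g_i\sigma_i+\eps\theta_i$, which gives the first formula. For reasons of
type, $\sigma_i^{n+1}=0$ and $\Phi^n\wedge F^1=0$, so
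$\Psi^{n+1}=(n+1)\eps\,\Phi^n\wedge\theta_i^{0,2}$. Multiplication by $\Phi^n$
is injective on $\cA_X^{0,2}$, and the remaining claims follow.

(b) Here $\theta_i\in\cK$ and $\theta_i^{0,2}=0$, so $\dbar\theta_i^{1,1}=0$. By
the Dolbeault lemma, locally $\theta_i^{1,1}=\dbar\eta$ with
$\eta\in\cA_X^{1,0}$. The form $\eta|_Y$ is holomorphic. Subtracting a
holomorphic extension of it, we may assume that $\eta\in\cK^{1,0}$. By
\eqref{duality}, $\eta=i_v\Phi$ with $v\in\cV_Y$. Then
\[(g_ie^{\eps v})\inv\Psi=\sigma_i+\eps(\theta_i-d\eta)\]
is closed and of type $(2,0)$. So $g_ie^{\eps v}$ is a chart.
\end{proof}

\section{Unobstructed deformations}

\subsection{Set-up and statement}
Write $\DefPL\subset\DefP$ for the functors of Poisson-Lagrange and Poisson
deformations of $(X,\Pi,Y)$, and $\Deflt$ for the functor of locally trivial
deformations of $(X,D,Y)$. When $\Pi$ is P-normal, Lemma \ref{pfaffian-lem}
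provides a forgetful map $\DefP\to\Deflt$. Since smooth maps are surjective, the
Theorem of the introduction is contained in the following one.

\begin{thm}\label{main-thm}
Let $Y$ be a compact transverse log-Lagrangian submanifold of the K\"ahler
Poisson manifold $(X,\Pi)$.

(i) Hilbert and Lagrange deformations of $Y$ coincide. They are unobstructed,
with tangent space $H^0(Y,\Omega^1_Y\llog{\bar D})$.

If $X$ is also compact and P-normal, then:

(ii) the functors $\DefPL$, $\DefP$ and $\Deflt$ are unobstructed, and the maps
$\DefPL\to\Deflt$ and $\DefP\to\Deflt$ are smooth;

(iii) $\DefPL=\DefP$ if and only if $\rho=0$.
\end{thm}

From (ii) and Lemma \ref{pfaffian-lem} we get at once:

\begin{cor}
Let $X$ be compact and P-normal, and let $(X_R,Y_R)$ be a deformation of
$(X,Y)$. Then $\Pi$ extends to a Poisson structure on $X_R$ if and only if $D$
extends locally trivially. In that case some extension of $\Pi$ makes $Y_R$
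log-Lagrangian.
\end{cor}

\subsection{Proof}
Each of Steps 1--4 below applies Lemma \ref{strict-lem} once. In Steps 1 and 2
we replace $X$ by a P-normal neighbourhood of $Y$.

\medskip\noindent\emph{Step 1: Hilbert deformations are Lagrange.}
Let $Y_R$ be a Hilbert deformation. In the coordinates \eqref{coords} it is
obtained from $Y$ by changing $x_{n+1},\dots,x_{2n}$ only. So its ideal is
locally $h_i(\cI_Y\otimes R)$ with $h_i\in G$ holomorphic. The cocycle
$h_i\inv h_j$ lies in $G_Y$; split it as $g_i\inv g_j$ by \eqref{split}. Then
$g=g_ih_i\inv$ is a global section of $G$. The deformation is Lagrange if and
only if all $(h_i\inv\Phi)|_Y$ vanish, that is, if and only if $(g\Phi)|_Y=0$.

By induction $(h_i\inv\Phi)|_Y=\eps\tau_i$ with $\tau_i$ holomorphic. As $g_i$
fixes multiples of $\eps$, we have $(g\Phi)|_Y=\eps\tau_i$, so the $\tau_i$ glue
to a form $\tau$ of type $(2,0)$. It is exact in $\Gamma(\cA_Y)$, because
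$(g\Phi)|_Y=(g\Phi-\Phi)|_Y$ is. By Lemma \ref{strict-lem}, $\tau$ is the
differential of a 1-form in $F^2$. Hence $\tau=0$.

\medskip\noindent\emph{Step 2: they are unobstructed.}
Given a Lagrange deformation over $R_1$, construct $g$ as in Step 1 and lift it
to a global section of $G$ over $R$. The form $\Psi=g\Phi$ is admissible modulo
$\eps$, with the $g_i$ of Step 1 as charts, and $\Psi^{n+1}=g(\Phi^{n+1})=0$.
By Lemma \ref{key-lem}(a), $\Psi|_Y=\eps\tau$ with $\tau^{0,2}=\gamma|_Y=0$. As
before, $\tau$ is exact. So Lemma \ref{strict-lem} gives $\tau=d\eta$ with
$\eta\in\Gamma(\cA_Y^{1,0})$. By \eqref{duality}, $\eta=(i_v\Phi)|_Y$ for some
$v\in\Gamma(\cV)$.

Replace $g$ by $e^{-\eps v}g$. This subtracts $\eps\,d\,i_v\Phi$ from $\Psi$, so
now $\Psi|_Y=0$, and still $\Psi^{n+1}=0$. By Lemma \ref{key-lem}(b) the charts
extend to charts $g_i$ over $R$. The automorphism $h_i=g\inv g_i$ carries
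$g_i\inv\Psi$ to $\Phi$, so it is holomorphic by Lemma \ref{holo-lem}. Since
$h_i\inv h_j\in G_Y$, the ideals $h_i(\cI_Y\otimes R)$ glue, and they define an
extension of the given deformation. The tangent space $H^0(N_{Y/X})$ is
identified by \eqref{duality}. This proves (i).

\medskip
From now on $X$ is compact and P-normal. Steps 3 and 4 allow $Y$ to be empty.

\medskip\noindent\emph{Step 3: $\DefPL$ is unobstructed.}
Represent a Poisson-Lagrange deformation over $R_1$ by an admissible form. By
linearity this extends to a closed form $\Psi\in\Gamma(\cK^2)\otimes R$. Let
$\gamma$ be as in Lemma \ref{key-lem}(a). Then $d\gamma\in F^1$, and
$\gamma|_Y=0$ by \eqref{error}. By Lemma \ref{strict-lem} there is
$\gamma'\in F^1\Gamma(\cK^2)$ with $d\gamma'=d\gamma$. The form
$\Psi'=\Psi-\eps(\gamma-\gamma')$ is closed, vanishes on $Y$, and satisfies
\[(\Psi')^{n+1}=\Psi^{n+1}-(n+1)\,\eps\,\Phi^n\wedge\gamma=0.\]
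By Lemma \ref{key-lem}(b) and \S\ref{admissible}, it defines an extension of the
deformation to $R$.

\medskip\noindent\emph{Step 4: the forgetful maps are smooth.}
Let $(X_R,D_R,Y_R)$ be locally trivial, with $h_{ij}$ and $g_i$ as in
\eqref{split}, and suppose that its reduction to $R_1$ underlies a
Poisson-Lagrange deformation. By Step 3 the corresponding form extends to a lift
$\Psi$ over $R$ with $\Psi|_Y=0$ and $\Psi^{n+1}=0$. By Lemma \ref{key-lem}(a),
$g_i\inv\Psi=\sigma_i+\eps\theta_i$ with $\theta_i\in F^1\cK^2$ closed. The
difference $\eps(\theta_i-\theta_j)=h_{ij}\sigma_j-\sigma_i$ is holomorphic. So
the $\theta_i^{1,1}$ glue to a form $\beta\in\Gamma(\cK^{1,1})$, and
$d\beta=-d\theta_i^{2,0}\in F^2$.

By Lemma \ref{strict-lem} there is $\beta'\in\Gamma(\cK^{2,0})$ with
$d\beta'=d\beta$. Put $\Psi'=\Psi-\eps(\beta-\beta')$. Every $g_i\inv\Psi'$ is
closed and of type $(2,0)$, hence holomorphic. By \S\ref{flows}, $\Psi'$ is a
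closed relative logarithmic form on the given $X_R$. It vanishes on $Y_R$ and
extends the given form. Thus $\DefPL\to\Deflt$ is smooth.

For $Y$ empty, this says that a closed relative logarithmic 2-form on $X_{R_1}$
extending $\Phi$ extends, as a closed form, to any locally trivial $(X_R,D_R)$.
A Poisson deformation imposes no relation between $\Phi_R$ and $Y_R$. Hence
$\DefP\to\Deflt$ is smooth for every $Y$.

\medskip\noindent\emph{Step 5: conclusion.}
By Step 4 an element of $\Deflt(R_1)$ comes from $\DefPL(R_1)$, so by Step 3 it
extends to $R$. Thus $\Deflt$ is unobstructed. So is $\DefP$, being smooth over
$\Deflt$. This proves (ii).

Suppose that $\rho=0$, and let $\Phi_R$ be the form of a Poisson deformation. By
induction it vanishes on $Y_R$ modulo $\eps$. Step 4 gives a form $\Phi'_R$ on
the same $X_R$ which vanishes on $Y_R$ and agrees with $\Phi_R$ modulo $\eps$.
Then $\Phi_R-\Phi'_R=\eps\tau$ with $\tau\in H^0(\Omega^2_X\llog D)$, and
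$\Phi_R|_{Y_R}=\eps\rho(\tau)=0$.

Conversely, suppose that $\rho(\tau)\neq0$. By Lemma \ref{strict-lem} with
$p=3$, the form $\tau$ is closed. So $\Phi+\eps\tau$, on the trivial deformation
of $(X,D,Y)$ over $\C[\eps]/(\eps^2)$, is a Poisson deformation which is not
Poisson-Lagrange. This proves (iii).\qed

\subsection{An example}
\begin{example}\label{torus-ex}
Let $E$ be an elliptic curve, $X=E^4$, and $Y=E^2\times\{0\}\times\{0\}$. Put
\[\Phi_t=dz_1\wedge dz_3+dz_2\wedge dz_4+t\,dz_1\wedge dz_2.\]
Since $\Phi_t^2=\Phi_0^2$, all these forms are symplectic, so $D$ is empty. The
triple $(X,\Phi_0\inv,Y)$ satisfies every hypothesis of the Theorem, and
$(X,\Phi_t\inv,Y)$ is a Poisson deformation of it. But
$\Phi_t|_Y=t\,dz_1\wedge dz_2$, so $Y$ ceases to be Lagrangian at first order.
Thus $\DefPL$ and $\DefP$ are both smooth, of different dimensions. For an
example with $D$ nonempty, multiply $X$ by $\mathbb P^2$, with the Poisson
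structure given by a smooth cubic, and multiply $Y$ by a line transverse to the
cubic.
\end{example}

\begin{rem}
The map $\rho$ vanishes if $H^0(\Omega^2_Y\llog{\bar D})=0$, and also if $\Phi$
spans $H^0(\Omega^2_X\llog D)$. The latter holds for irreducible symplectic
manifolds, which is why the distinction between $\DefPL$ and $\DefP$ does not
arise in Voisin's theorem.
\end{rem}

\end{document}
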